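\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Riem}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Instability of warped product Einstein manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every compact warped product Einstein manifold with positive Einstein constant is shown to be linearly unstable under the Ricci flow. Batat, Hall and Murphy proved this in dimensions at most six. For simply connected manifolds other than the round sphere, it is enough that a single open subset be a warped product. We also prove the conjecture of Gibbons, Hartnoll and Pope that every inhomogeneous B\"ohm metric on a sphere or a product of spheres has a negative Lichnerowicz mode.
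\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Up to scaling, Einstein metrics are fixed points of the Ricci flow, and one would like to know which of them attract nearby solutions. Let $(M^N,g)$ be a compact manifold with $\Ric(g)=\lambda g$ and $\lambda>0$. Write $\kappa(g)$ for the smallest eigenvalue of $-\Delta_L$ on trace-free, divergence-free (TT) symmetric two-tensors, where $\Delta_L$ is the Lichnerowicz Laplacian. If $\kappa(g)<2\lambda$, then $g$ is called \emph{linearly unstable}, and it is an unstable fixed point of the flow \cite{CHI}, \cite{Kr1}.

A Riemannian product is always unstable, because one factor can be expanded while the other is contracted. Batat, Hall and Murphy \cite{BHM} studied whether this survives warping. They proved instability when $N\leq 6$, for a three-dimensional base with a four-dimensional fibre, and for large fibre dimension along families converging to a non-trivial Ricci soliton. Our first theorem removes all of these restrictions.

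\begin{theorem}\label{thmA}
Let $(B^n\times F^m,\ g=\bar g\oplus f^2\tilde g)$ be a compact warped product Einstein manifold with Einstein constant $\lambda>0$. Put $N=n+m$ and let $\mu$ be the Einstein constant of $\tilde g$. Then
\[
\kappa(g)\ \leq\ \frac{N}{N-1}\left(\lambda-\frac{\mu}{\max f^2}\right)\ <\ \frac{nN}{(N-1)^2}\,\lambda\ <\ \lambda .
\]
In particular, $g$ is linearly unstable.
\end{theorem}

The first inequality is an equality for products of round spheres.

Many Einstein metrics are warped products only away from a set on which the fibre collapses. The round sphere is of this kind, and it is stable. Among simply connected manifolds it is the only exception.

\begin{theorem}\label{thmB}
Let $(M^N,g)$, $N\geq3$, be a compact, simply connected Einstein manifold with Einstein constant $\lambda>0$. Suppose that some non-empty open subset of $M$ is isometric to a warped product whose base and fibre have positive dimension. Then either $(M,g)$ is a round sphere, or $\kappa(g)<\frac{N}{N-1}\lambda$ and $g$ is linearly unstable.
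\end{theorem}

Theorem \ref{thmB} applies to the metrics on spheres and products of spheres constructed in \cite{Bo}, \cite{NW}, \cite{BH}, \cite{Wa}, \cite{Hu} and \cite{Si}. One-dimensional fibres are allowed, so it also applies whenever $M$ has a non-zero hypersurface-orthogonal Killing field.

The \emph{coindex} of $g$ is the number of eigenvalues of $-\Delta_L$ on TT tensors that lie below $2\lambda$, counted with multiplicity. It was shown in \cite[Theorem 1.3]{BHM} that a TT eigenvalue of the fibre below $\mu$ destabilises the warped product. In fact every unstable direction of the fibre does so, independently of the direction found in Theorem \ref{thmA}.

\begin{theorem}\label{thmC}
In the setting of Theorem \ref{thmA}, $\coind(g)\geq\coind(\tilde g)+1$.
\end{theorem}

\subsection{Negative modes and generalised black holes}
The metric $g$ is said to have a \emph{negative mode} if $\kappa(g)<0$. This stronger form of instability matters for black holes with horizon $(M,g)$. B\"ohm \cite{Bo} found infinite sequences of inhomogeneous Einstein metrics on $\Sp^{l+1}\times\Sp^m$ and $\Sp^{l+m+1}$, for $l,m\geq2$ and $l+m\leq8$. Gibbons, Hartnoll and Pope \cite{GHP} proved that those on $\Sp^3\times\Sp^2$ and $\Sp^3\times\Sp^3$ have negative modes. They gave numerical evidence on $\Sp^5$ and conjectured that all of these metrics have negative modes. The next two theorems prove this.

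\begin{theorem}\label{thmD}
In the setting of Theorem \ref{thmA}, suppose that $f$ is not constant and that $(n-2)(m-4)\leq4$. Then $\kappa(g)<0$. The dimension condition holds whenever $N\leq10$, and whenever $m\leq4$.
\end{theorem}

\begin{theorem}\label{thmE}
Let $l,m\geq2$ and $l+m\leq9$. Every non-round Einstein metric on $\Sp^{l+m+1}$ which has positive Einstein constant and is invariant under the standard action of $SO(l+1)\times SO(m+1)$ satisfies $\kappa(g)<0$.
\end{theorem}

Besides B\"ohm's metrics, Theorem \ref{thmE} covers the metrics of Nienhaus and Wink on $\Sp^{10}$ \cite{NW}.

\begin{cor}\label{cor}
Every inhomogeneous B\"ohm metric on a sphere or a product of spheres has a negative mode. The generalised Schwarzschild--Tangherlini black hole with horizon $(M,g)$ is unstable in the sense of Gibbons and Hartnoll in each of the following cases:
\begin{itemize}
\item $g$ is one of these B\"ohm metrics;
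\item $g$ is as in Theorem \ref{thmA} and $N\leq8$;
\item $g$ is as in Theorem \ref{thmA}, $N=9$ and $f$ is not constant.
\end{itemize}
\end{cor}

We do not know whether the dimension condition in Theorem \ref{thmD} can be dropped.

\subsection{Relation to other works on stability}
The black hole result of \cite{GHP} was extended in \cite[Theorem 1.5]{BHM} to all warped products with $n=3$ and $m\in\{2,3\}$. Verger \cite{Ve} recently proved that the number of negative modes tends to infinity along each of B\"ohm's sequences, using their convergence to a singular cone. This gives the conjecture of \cite{GHP} with finitely many possible exceptions. Corollary \ref{cor} removes the exceptions, although it says nothing about the growth of the number of modes. The spectrum of the B\"ohm metrics on $\Sp^3\times\Sp^2$ is studied further by Delay \cite{De2}. Warped products over an interval were treated by Kr\"oncke \cite{Kr2}, \cite{Kr3}, and \cite{SS} surveys the subject.

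Several of our ingredients come from earlier work. The test tensor in Theorem \ref{thmA} is a multiple of the trace-free part of the \emph{Ricci variation} of \cite{BHM}, which is built from a tensor of He, Petersen and Wylie \cite{HPW}. The test tensors in Theorems \ref{thmD} and \ref{thmE} are variants of the ballooning modes of \cite{GHP}. The maximum principle argument we use is that of Case, Shu and Wei \cite{CSW}.

We differ from \cite{BHM} and \cite{GHP} in not requiring the test tensors to be divergence-free. Instead we estimate their TT parts by means of a quadratic form which does not see Hessians. This invariance is the `partially massless' gauge symmetry known in physics \cite{DN}, and the commutation formulae behind it were used by Delay \cite{De1} to construct TT tensors. The main new steps are the pointwise identity (\ref{key}) and, for spheres, Proposition \ref{balance} together with the matching construction that follows it.

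\subsection{Conventions}
Manifolds are connected, and compact manifolds have no boundary. We use the signs of \cite{BHM}. Thus $\div h=\sum_i(\nabla_{e_i}h)(e_i,\cdot)$, $\Delta=-\nabla^*\nabla$, and
\[
\Delta_Lh=\Delta h+2\Riem(h)-2\lambda h,\qquad \Riem(h)_{ij}=R_{ikjl}h^{kl},\qquad \Riem(g)=\Ric(g).
\]
The trace-free part of $h$ is $h^\circ$. The symmetric part of the covariant derivative of a one-form $\xi$ is $\nabla^s\xi$. Bars refer to the base and tildes to the fibre. All other operators, norms and integrals are those of $g$, and $\|\cdot\|$ is the $L^2$-norm.

From now on $N\geq3$ and the metric is scaled so that
\[
\lambda=N-1 .
\]

\section{Background}
\subsection{Warped product Einstein metrics}
Let $g=\bar g\oplus f^2\tilde g$ on $B^n\times F^m$, where $f$ is a positive function on $B$. We set
\[
u=\log f,\qquad \gamma=f^2\tilde g,\qquad S=f^{-1}\overline\nabla^2f+\bar g,\qquad \tau=\tr S .
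\]
The following facts can be found in \cite[Chapter 9]{Be} and \cite[Section 3]{BHM}. Let $X,Y$ be vector fields lifted from $B$ (horizontal) and $U,V$ vector fields lifted from $F$ (vertical). Then
\begin{equation}\label{conn}
\begin{gathered}
\nabla_XY=\overline\nabla_XY,\qquad \nabla_XU=\nabla_UX=du(X)U,\\
\nabla_UV=\widetilde\nabla_UV-g(U,V)\nabla u .
\end{gathered}
\end{equation}
The curvature tensor has three blocks. The horizontal block is the curvature of $\bar g$. A vertical plane of curvature $\widetilde K$ in $F$ has curvature $f^{-2}(\widetilde K-|df|^2)$. The mixed block is
\begin{equation}\label{mixed}
R(X,U,Y,V)=(\bar g-S)(X,Y)\,g(U,V).
\end{equation}
If $g$ is Einstein, then $\Ric(\tilde g)=\mu\tilde g$ for a constant $\mu$, and
\begin{equation}\label{mu}
\mu=f^2(\Delta u+\lambda)=f^2\tau+(m-1)\left(|df|^2+f^2\right).
\end{equation}
Replacing $(f,\tilde g)$ by $(cf,c^{-2}\tilde g)$ leaves $g$ unchanged and multiplies $\mu$ by $c^2$.

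Suppose that $B$ and $F$ are compact. Myers's theorem gives $n,m\geq2$, and evaluating (\ref{mu}) at a minimum of $f$ gives $\mu>0$. We may therefore arrange that $\mu=m-1$.

\subsection{Linear stability for the Ricci flow}
If $\kappa(g)<2\lambda$, then the second variation of Perelman's $\nu$-entropy is positive in some direction \cite{CHI}. Moreover, there is then a non-trivial ancient solution of the normalised Ricci flow that converges to $g$, modulo diffeomorphisms, as $t\to-\infty$ \cite{Kr1}. So our task is to bound $\kappa(g)$ from above.

We recall some standard facts about Einstein manifolds (see \cite{Li}, \cite{Be}, \cite{SS}). The operator $\Delta_L$ commutes with $h\mapsto h^\circ$ and preserves TT tensors. For functions $v$ and one-forms $\xi$,
\begin{align}
\Delta_L\nabla^2v&=\nabla^2\Delta v,& \div\nabla^2v&=d(\Delta v+\lambda v),\label{comm1}\\
\Delta_L\nabla^s\xi&=\nabla^s(\Delta\xi-\lambda\xi),& 2\div\nabla^s\xi&=\Delta\xi+\lambda\xi+d\div\xi,\label{comm2}
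\end{align}
and $\Delta$ preserves divergence-free one-forms. If $M$ is compact, every smooth trace-free symmetric tensor can be written as
\begin{equation}\label{york}
h=h^{\TT}+(\nabla^2v)^\circ+\nabla^s\xi,\qquad \div\xi=0,
\end{equation}
where $h^{\TT}$ is the $L^2$-orthogonal projection of $h$ to the TT tensors.

\begin{definition}
For a trace-free symmetric tensor $h$, let
\[
\cP h=-\Delta_Lh-Nh+\frac{N}{N-1}(\nabla^s\div h)^\circ .
\]
If $M$ is compact, let
\begin{equation}\label{Qdef}
Q(h)=\int_M\langle\cP h,h\rangle=-\int_M\langle\Delta_Lh,h\rangle-N\|h\|^2-\frac{N}{N-1}\|\div h\|^2 .
\end{equation}
\end{definition}

All of our theorems rest on the following lemma.

\begin{lemma}\label{test}
Let $(M^N,g)$ be an Einstein manifold with $\lambda=N-1$.
\begin{enumerate}
\item $\cP\big((\nabla^2v)^\circ\big)=0$ for every smooth function $v$.
\item Let $M$ be compact and let $h$ be smooth and trace-free. Then $Q(h^{\TT})\leq Q(h)$.
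\item If in addition $Q(h)<0$, then
\[
\kappa(g)\leq N+\frac{Q(h)}{\|h\|^2},
\]
and the inequality is strict unless $\div h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=(\nabla^2v)^\circ$ and $w=\Delta v+Nv$. By (\ref{comm1}), we have $\Delta_Lh+Nh=(\nabla^2w)^\circ$ and $\div h=\frac{N-1}{N}dw$. This proves (1).

Next let $\div\xi=0$ and put $\zeta=\div\nabla^s\xi=\frac12(\Delta\xi+\lambda\xi)$. Then $\div\zeta=0$, and (\ref{comm2}) gives $-\Delta_L\nabla^s\xi=2\lambda\nabla^s\xi-2\nabla^s\zeta$. Hence
\[
Q(\nabla^s\xi)=(N-2)\|\nabla^s\xi\|^2+\frac{N-2}{N-1}\|\zeta\|^2\geq0 .
\]
The operator $\cP$ is formally self-adjoint on trace-free tensors. It annihilates the middle term of (\ref{york}), and $\cP h^{\TT}$ is TT and so orthogonal to $\nabla^s\xi$. Thus $Q(h)=Q(h^{\TT})+Q(\nabla^s\xi)$, which proves (2).

Finally, $(\kappa(g)-N)\|h^{\TT}\|^2\leq Q(h^{\TT})\leq Q(h)$. If $Q(h)<0$, it follows that $h^{\TT}\neq0$ and $\kappa(g)-N\leq Q(h)/\|h^{\TT}\|^2$. Since $\|h^{\TT}\|\leq\|h\|$, with equality only if $h$ is TT, we obtain (3).
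\end{proof}

\subsection{Black hole stability}
The generalised Schwarzschild--Tangherlini metric with horizon $(M^N,g)$ is
\[
-W\,dt^2+W^{-1}dr^2+r^2g,\qquad W=1-(r_0/r)^{N-1}.
\]
The criterion of Gibbons and Hartnoll \cite{GH} for its linear instability is
\begin{equation}\label{BHcrit}
\kappa(g)<\frac{9-N}{4}\,\lambda .
\end{equation}
An Einstein product of two round spheres has $\kappa=0$, so it fails (\ref{BHcrit}) when $N\geq9$. The bound $N\leq8$ in Corollary \ref{cor} is therefore optimal.

\subsection{Motivation for the test tensors}
On a Riemannian product, $\gamma^\circ$ is a destabilising TT tensor. Its natural substitutes on a warped product are the tensors $f^k\gamma^\circ$. These are divergence-free only for $k=-N$, and such a large power of $f$ makes the gradient term costly in high dimensions. Lemma \ref{test} leaves us free to choose $k$. The choice $k=-1$ is distinguished by the fact that $f^{-1}\gamma$ is a Codazzi tensor. We shall see that, after a Hessian is subtracted from it, the integrand of $Q$ is non-positive at every point.

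\section{Operators on warped products}\label{sec:ops}
The calculations in this section are local. Throughout, $g$ is a warped product Einstein metric with $\lambda=N-1$.

\begin{lemma}[Derivatives of $\gamma$ and $f^k$]\label{basic}
For every tangent vector $X$ and every $k\in\mathbb R$,
\begin{align}
\nabla_X\gamma&=-du\otimes\gamma(X,\cdot)-\gamma(X,\cdot)\otimes du,\label{dgamma}\\
\nabla^2f^k&=kf^k\left(S-\bar g+|du|^2\gamma+(k-1)\,du\otimes du\right),\label{hess}\\
\div(f^kdu)&=f^k\left(\tau-n+(m+k-1)|du|^2\right),\label{divu}\\
\div(f^k\gamma^\circ)&=-\frac{m(N+k)}{N}f^kdu.\label{divh}
\end{align}
\end{lemma}

\begin{proof}
Equation (\ref{dgamma}) and the formula $\nabla^2f=\overline\nabla^2f+f|du|^2\gamma$ are immediate from (\ref{conn}). The chain rule then gives (\ref{hess}) and $\Delta u=\tau-n+(m-1)|du|^2$, from which (\ref{divu}) follows. Tracing (\ref{dgamma}) gives $\div\gamma=-m\,du$. Since $\gamma^\circ=\gamma-\frac mNg$ and $\gamma(\nabla f,\cdot)=0$, we obtain (\ref{divh}).
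\end{proof}

\begin{lemma}[Lichnerowicz Laplacian]\label{LL}
For every function $w$ on $B$,
\[
\Delta_L(w\gamma)=(\Delta w)\gamma+2w\left(\tau-n-|du|^2\right)\gamma+2mw\left(du\otimes du+\bar g-S\right).
\]
\end{lemma}

\begin{proof}
For vertical $U$ we have $\nabla_Udu=|du|^2\gamma(U,\cdot)$. Differentiating (\ref{dgamma}) and tracing therefore gives
\[
\Delta\gamma=-2|du|^2\gamma+2m\,du\otimes du .
\]
By (\ref{mixed}), the horizontal part of $\Riem(\gamma)$ is $m(\bar g-S)$ and the vertical part of $\Riem(\bar g)$ is $(n-\tau)\gamma$. Neither tensor has a mixed part, and their sum is $\lambda g$. Hence
\[
\Riem(\gamma)-\lambda\gamma=m(\bar g-S)+(\tau-n)\gamma .
\]
The result follows because $\nabla_{\nabla w}\gamma=0$.
\end{proof}

For the rest of this section we assume that $\mu=m-1$. This is automatic if $m=1$.

\begin{definition}\label{Adef}
Set
\begin{gather*}
q=1-|df|^2-f^2,\qquad y=f^{-2}q,\\
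A=f(y\gamma-S),\qquad E=|S|^2+(m-1)y^2 .
\end{gather*}
\end{definition}

Equation (\ref{mu}) now says that
\begin{equation}\label{tau}
\tau=(m-1)y,\qquad\text{and so}\qquad \tr A=fy .
\end{equation}
For $m\geq2$, the Ricci variation of \cite[Definition 5.1]{BHM} is $mf(S+y\bar g)$, and its trace-free part is $-mA^\circ$.

\begin{proposition}\label{main}
We have $\cP A^\circ=f^{-1}(mS-\tau\gamma)$, and
\begin{equation}\label{key}
\langle\cP A^\circ,A^\circ\rangle=-mE .
\end{equation}
If $m\geq2$, then also
\begin{equation}\label{norm}
|A^\circ|^2\leq\frac{m(N-1)}{N(m-1)}\,f^2E .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{hess}) with $k=1$,
\begin{equation}\label{gauge}
A=f^{-1}\gamma-\nabla^2f-fg .
\end{equation}
So $\cP A^\circ=\cP(f^{-1}\gamma^\circ)$ by Lemma \ref{test}(1). By (\ref{divh}), $\div(f^{-1}\gamma^\circ)=\frac{m(N-1)}{N}d(f^{-1})$. Hence $\cP A^\circ$ is the trace-free part of
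\begin{equation}\label{three}
-\Delta_L(f^{-1}\gamma)-Nf^{-1}\gamma+m\nabla^2f^{-1}.
\end{equation}
Tracing (\ref{hess}) gives $f\Delta f^{-1}=n-\tau-(m-2)|du|^2$. Lemma \ref{LL} and (\ref{hess}) now yield
\begin{align*}
f\,\Delta_L(f^{-1}\gamma)&=\left(\tau-n-m|du|^2\right)\gamma+2m\,du\otimes du+2m(\bar g-S),\\
mf\,\nabla^2f^{-1}&=-m|du|^2\gamma+2m\,du\otimes du+m(\bar g-S).
\end{align*}
Thus (\ref{three}) equals $f^{-1}(mS-\tau\gamma-mg)$. As $mS-\tau\gamma$ is trace-free, the first claim follows. Using (\ref{tau}),
\[
\langle\cP A^\circ,A^\circ\rangle=\langle mS-\tau\gamma,\ y\gamma-S\rangle=-m|S|^2-m\tau y=-mE .
\]

For the last claim, note that
\[
f^{-2}|A^\circ|^2=|S|^2+my^2-\frac{y^2}{N}=E+\frac{N-1}{N}y^2 .
\]
The inequality $|S|^2\geq\tau^2/n$ gives $E\geq\frac{(m-1)(N-1)}{n}y^2$. Therefore $f^{-2}|A^\circ|^2\leq\big(1+\frac{n}{N(m-1)}\big)E$. This is (\ref{norm}), since $N(m-1)+n=m(N-1)$.
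\end{proof}

For $m\geq2$, the next lemma is a form of the scalar curvature identities of Case, Shu and Wei \cite[Section 3]{CSW}.

\begin{lemma}\label{qlem}
The function $q$ satisfies $dq=-2fS(\nabla f,\cdot)$ and
\begin{equation}\label{qeq}
\tfrac12\Delta q-\langle dq,du\rangle-(m-1)f^{-2}q=-f^2E .
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from (\ref{hess}), and it can be written as $\frac12dq=A(\nabla f,\cdot)$. Equations (\ref{gauge}) and (\ref{comm1}), with $\div\gamma=-m\,du$, give $\div A=d\tr A=d(q/f)$. Hence
\begin{align*}
\tfrac12\Delta q&=\langle d(q/f),df\rangle+\langle A,\nabla^2f\rangle\\
&=\langle dq,du\rangle-y|df|^2+my|df|^2+f^2\tau-f^2|S|^2\\
&=\langle dq,du\rangle+(m-1)y\,(1-f^2y)-f^2|S|^2,
\end{align*}
which is (\ref{qeq}).
\end{proof}

\section{The proofs of Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}}
In this section $M=B\times F$ is compact and $\mu=m-1$.

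\begin{proof}[Proof of Theorem \ref{thmA}]
At a minimum of $f$ we have $S\geq\bar g$, so $E$ is not identically zero. By Proposition \ref{main},
\[
Q(A^\circ)=-m\int_ME<0,\qquad \|A^\circ\|^2\leq\frac{m(N-1)}{N(m-1)}\,\max f^2\int_ME .
\]
Lemma \ref{test}(3) gives
\[
\kappa(g)\leq N-\frac{N(m-1)}{(N-1)\max f^2}=\frac{N}{N-1}\left(\lambda-\frac{\mu}{\max f^2}\right).
\]

By (\ref{qeq}), $q$ cannot have a negative minimum. If $q$ vanished somewhere, the strong maximum principle would give $q\equiv0$, and then $E\equiv0$. Hence $q>0$, and so $\max f^2<1$. As $\lambda-\mu=n$, this gives the second inequality of the theorem. The third holds because $n\leq N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\sigma$ be a TT tensor on $(F,\tilde g)$. By \cite[Lemmas 3.3--3.5]{BHM}, both $\sigma$ and $f^2\sigma$ are TT on $M$, and
\[
\Delta(f^2\sigma)=\widetilde\Delta\sigma-2|df|^2\sigma,\qquad \Riem(f^2\sigma)=\widetilde{\Riem}(\sigma)+|df|^2\sigma .
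\]
Therefore $(\Delta_L+2\lambda)(f^2\sigma)=\sigma'$, where $\sigma'=(\widetilde\Delta_L+2\mu)\sigma$ is again TT on $F$.

Consider the symmetric form $\mathcal B(h_1,h_2)=\int_M\langle(\Delta_L+2\lambda)h_1,h_2\rangle$ on TT tensors. Let $\mathcal V$ be the span of the TT eigentensors of $-\widetilde\Delta_L$ with eigenvalue below $2\mu$. For non-zero $\sigma\in\mathcal V$,
\[
\mathcal B(f^2\sigma,f^2\sigma)=\int_Bf^{m-2}dV_{\bar g}\int_F\langle\sigma',\sigma\rangle_{\tilde g}\,dV_{\tilde g}>0 .
\]
Let $h=(A^\circ)^{\TT}$. Lemma \ref{test}(2) gives $Q(h)<0$, so $\mathcal B(h,h)=(N-2)\|h\|^2-Q(h)>0$. Finally, $\sigma'$ is TT on $M$ and pointwise orthogonal to $A^\circ$, so
\[
\mathcal B(f^2\sigma,h)=\int_M\langle\sigma',h\rangle=\int_M\langle\sigma',A^\circ\rangle=0 .
\]
Thus $\mathcal B$ is positive definite on $f^2\mathcal V\oplus\mathbb Rh$, which has dimension $\coind(\tilde g)+1$.
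\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $h=f^k\gamma^\circ$. Since $\gamma^\circ=\frac nN\gamma-\frac mN\bar g$, Lemma \ref{LL} gives
\[
\langle\Delta_Lh,h\rangle=\frac{mn}{N}f^k\Delta f^k+2mf^{2k}\left(\tau-n-|du|^2\right).
\]
Put $I=\int_Mf^{2k}|du|^2$, which is positive as $f$ is not constant. By (\ref{divu}), $\int_Mf^{2k}(\tau-n)=-(2k+m-1)I$. Together with (\ref{Qdef}) and (\ref{divh}), this gives
\begin{align*}
Q(h)+N\|h\|^2&=m\left(\frac nNk^2+4k+2m-\frac{m(N+k)^2}{N(N-1)}\right)I\\
&=m\left(\frac{n-1}{N-1}(k+1)^2+2k+m-1\right)I .
\end{align*}
The bracket is smallest at $k=-1-\frac{N-1}{n-1}$. For this value,
\[
Q(h)+N\|h\|^2=\frac{m}{n-1}\big((n-2)(m-4)-4\big)\,I .
\]
If $(n-2)(m-4)<4$, Lemma \ref{test}(3) gives $\kappa(g)<0$. If $(n-2)(m-4)=4$, then $n\geq3$ and so $k\neq-N$. Hence $\div h\neq0$, and the strict case of Lemma \ref{test}(3) again gives $\kappa(g)<0$.

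The dimension condition is clear for $m\leq4$. If $m>4$ and $N\leq10$, then $n-2$ and $m-4$ are non-negative with sum at most $4$, so their product is at most $4$.
\end{proof}

\section{The proof of Theorem \ref{thmB}}
Let $(M,g)$ be as in Theorem \ref{thmB}, and let $\mathcal O=B^n\times F^m$ be an open subset on which $g$ is a warped product. We may assume that $\mathcal O$ is connected and that $F$ is oriented. Recall that Einstein metrics are real analytic \cite[Theorem 5.26]{Be}. We first spread the warped product structure over a dense subset of $M$.

\begin{lemma}\label{extend}
After multiplication by a positive constant, $f$ extends to a continuous function $f\geq0$ on $M$ with $f^2$ real analytic, and $\gamma$ extends to $\Omega=\{f>0\}$, in such a way that:
\begin{enumerate}
\item near each point of $\Omega$, the metric $g$ is a warped product with warping function $f$, vertical part $\gamma$ and $\mu=m-1$;
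\item $|df|$, $|S|$ and $y$ are bounded on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal O$ put $\omega=f^{m+1}dV_{\tilde g}$ and $\eta=du\wedge\omega$. By (\ref{conn}), for every tangent vector $X$,
\[
\nabla_X\omega=du(X)\,\omega-du\wedge\iota_X\omega=\iota_X\eta .
\]
So $\omega$ is a Killing form. The tensor $\nabla\eta=\nabla^2\omega$ is skew in its second and third arguments, and is therefore determined by its skew part in the first two. That part is the curvature acting on $\omega$. Hence $(\omega,\eta)$ is parallel for a connection on $\Lambda^m\oplus\Lambda^{m+1}$ built from $\nabla$ and the curvature; this is the Killing connection of \cite{Se}. It is defined and analytic on all of $M$.

We now argue as Nomizu \cite{No} does for Killing fields. On an analytic coordinate ball, radial parallel transport from any point produces analytic sections. So a parallel section defined near that point extends to a parallel section on the ball. As $M$ is simply connected, the monodromy theorem extends $(\omega,\eta)$ to an analytic parallel section on $M$. This section is nowhere zero. Thus $\eta\neq0$ on $Z=\{\omega=0\}$, and $\Omega=M\setminus Z$ is dense.

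Define $f=|\omega|$. On $\Omega$, define $u=\log f$ and $\gamma(X,Y)=f^{-2}\langle\iota_X\omega,\iota_Y\omega\rangle$. On $\mathcal O$ these are the original objects, and there we have (\ref{dgamma}) and
\begin{gather*}
\gamma\circ\gamma=\gamma,\qquad \tr\gamma=m,\qquad \gamma(\nabla u,\cdot)=0,\\
\eta=du\wedge\omega,\qquad |\eta|^2=|df|^2,\qquad f^2(\Delta u+\lambda)=\mu .
\end{gather*}
After multiplication by a power of $f^2$, each of these is an identity between analytic tensors on $M$. So they all hold on $\Omega$.

Call the image of the projection $\gamma$ vertical and its kernel horizontal. For horizontal $X,Y$ and vertical $U,V$, equation (\ref{dgamma}) gives
\[
g(\nabla_XY,U)=0,\qquad g(\nabla_UV,X)=-du(X)\,g(U,V).
\]
Hence both distributions are integrable. For the coordinate fields of a product chart, the same equations give $Ug(X,Y)=0$ and $Xg(U,V)=2du(X)g(U,V)$. So $g$ is locally a warped product with warping function $f$ (this is Hiepko's criterion \cite{Hi}), and every local fibre has Einstein constant $\mu$. The function $|df|=|\eta|$ is bounded, and $S$ is bounded by (\ref{mixed}). It remains to normalise $f$ and to bound $y$.

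Suppose that $m\geq2$. If $Z$ is empty, then (\ref{mu}) at a minimum of $f$ gives $\mu>0$. Otherwise, letting the point in (\ref{mu}) tend to $o\in Z$ gives $\mu=(m-1)|\eta(o)|^2>0$. In both cases we can rescale $\omega$ so that $\mu=m-1$. Then $y=\tau/(m-1)$ is bounded.

Suppose that $m=1$, so that $\mu=0$ and $\omega$ is dual to a Killing field. We may assume that $Z$ is non-empty. At $o\in Z$, the two-form $\eta(o)$ is non-zero, and it is decomposable by continuity. So the flow of the Killing field acts on $T_oM$ by rotating a single plane with angular speed $|\eta(o)|$. An isometry fixing $o$ is determined by its differential there, so the flow on $M$ has minimal period $2\pi/|\eta(o)|$. Hence $|\eta|$ is constant on $Z$, and we rescale $\omega$ so that this constant is $1$.

The function $q=1-|\eta|^2-|\omega|^2$ is now smooth on $M$ and vanishes on $Z$. By Lemma \ref{qlem}, $dq$ also vanishes on $Z$. In suitable normal coordinates at $o\in Z$, the Killing field is $x_1\partial_2-x_2\partial_1$. Thus $Z=\{x_1=x_2=0\}$ near $o$, and $f^2$ is comparable to $x_1^2+x_2^2$. By Taylor's theorem $y=q/f^2$ is bounded near $o$, and compactness finishes the proof.
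\end{proof}

The results of Section \ref{sec:ops} now hold on $\Omega$.

\begin{lemma}\label{rigid}
Suppose that $(M,g)$ is not a round sphere. Then $S$ does not vanish identically on any component of $\Omega$. If $m\geq2$, then $y>0$ on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $S\equiv0$ on a component $\Omega_0$. A unit speed geodesic that starts horizontally in $\Omega_0$ stays horizontal while it remains in $\Omega_0$, and $f''=-f$ along it. So $f$ tends to $0$ along it in finite time. By Lemma \ref{qlem}, $q=f^2y$ is constant on $\Omega_0$. Since $y$ is bounded, $q\equiv0$ there.

The curvature $K$ of a vertical plane therefore satisfies $f^2(K-1)=\widetilde K-1$. This quantity is unchanged by parallel transport along horizontal geodesics. Since $K$ is bounded and $f\to0$, we get $K=1$. By (\ref{mixed}), the mixed block of the curvature is also that of the unit sphere.

As $f$ vanishes on $\partial\Omega_0$, it attains its maximum over $\Omega_0$ at some point $o$, and $f(o)=1$ because $q=0$. Let $\rho$ be the distance from $o$ in the local base. As in Obata's theorem, the equation $\overline\nabla^2f=-f\bar g$ gives $f=\cos\rho$ and $\overline\nabla^2\rho=\cot\rho\,(\bar g-d\rho^2)$. Hence $\bar g=d\rho^2+\sin^2\!\rho\;g_{\Sp^{n-1}}$ near $o$ (if $n=1$ there is nothing to prove). So $g$ has constant curvature $1$ near $o$, and everywhere by analyticity. As $M$ is simply connected, it is a round sphere. This proves the first claim.

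Now let $m\geq2$. The function $q$ extends continuously by zero to $Z$, and by (\ref{qeq}) it has no negative minimum. So $q\geq0$. If $q$ vanished at a point of $\Omega$, the strong maximum principle would give $q\equiv0$, and then $E\equiv0$, on a component. This contradicts the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume that $M$ is not a round sphere. Then $\int_\Omega E>0$ by Lemma \ref{rigid}. For a smooth function $\chi$ with compact support in $\Omega$, integration by parts and (\ref{key}) give
\begin{align*}
Q(\chi A^\circ)&=\int_\Omega\left(\chi^2\langle\cP A^\circ,A^\circ\rangle+|d\chi|^2|A^\circ|^2-\frac{N}{N-1}|A^\circ(\nabla\chi,\cdot)|^2\right)\\
&\leq-m\int_\Omega\chi^2E+\int_\Omega|d\chi|^2|A|^2 .
\end{align*}
Take $\chi=\theta(f/\varepsilon)$, where $\theta:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. By Lemma \ref{extend}, $|A|\leq Cf$ and $|d\chi|\leq C/\varepsilon$. So the last integrand is bounded independently of $\varepsilon$. It vanishes outside $\{0<f<2\varepsilon\}$, and the volume of this set tends to $0$ with $\varepsilon$. Hence $Q(\chi A^\circ)<0$ for small $\varepsilon$, and Lemma \ref{test}(3) gives $\kappa(g)<N=\frac{N}{N-1}\lambda<2\lambda$.
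\end{proof}

\section{The proof of Theorem \ref{thmE}}
Let $g$ be as in Theorem \ref{thmE}. We may assume that $l\leq m$. Then $\lambda=l+m$ and
\[
g=dt^2+a(t)^2g_{\Sp^l}+b(t)^2g_{\Sp^m},\qquad t\in[0,T],
\]
with $a,b>0$ on $(0,T)$. At $t=0$, $a$ is odd with $a'=1$, and $b$ is even and positive. About $t=T$, $b$ is odd with $b'=-1$, and $a$ is even and positive. Put $\alpha=a'/a$ and $\beta=b'/b$.

The metric is a warped product with fibre $\Sp^m$ on $\{t<T\}$, and with fibre $\Sp^l$ on $\{t>0\}$. We shall use the test tensor of Theorem \ref{thmD} for the first structure on $\{t<t_0\}$, and for the second on $\{t>t_0\}$. The boundary terms at $t_0$ cancel if $l\alpha=m\beta$ there. No such point exists on the round sphere, but one exists in every other case.

\begin{proposition}\label{balance}
There is a $t_0\in(0,T)$ with $l\alpha(t_0)=m\beta(t_0)$.
\end{proposition}

\begin{proof}
We begin by rewriting the Einstein equations. Set
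\[
x=\frac{1-a'^2}{a^2}-1,\qquad y=\frac{1-b'^2}{b^2}-1,\qquad z=1+\alpha\beta .
\]
Up to sign these are components of the Weyl tensor, as in \cite[Section 3.2]{GHP}, and they are smooth on $[0,T]$. Apply Lemmas \ref{extend} and \ref{rigid} to the two warped product structures. They show that $a^2$ and $b^2$ are analytic on $[0,T]$, that $y>0$ on $[0,T)$, and that $x>0$ on $(0,T]$. The Einstein equations are
\begin{gather*}
\frac{a''}{a}+1=(l-1)x-mz,\qquad \frac{b''}{b}+1=(m-1)y-lz,\\
l\Big(\frac{a''}{a}+1\Big)+m\Big(\frac{b''}{b}+1\Big)=0 .
\end{gather*}
They give $2lmz=l(l-1)x+m(m-1)y$, so $z>0$ on $[0,T]$. Define a smooth function $e$ on $[0,T]$ by $(m-1)y=lz(1+e)$. Then
\[
(l-1)x=mz(1-e),\qquad \frac{a''}{a}=-1-mez,\qquad \frac{b''}{b}=-1+lez .
\]
Taylor expansion gives $x+1=-a''/a$ at $t=0$, and $y+1=-b''/b$ at $t=T$. Hence
\begin{equation}\label{ends}
e(0)=\frac1l,\qquad e(T)=-\frac1m .
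\end{equation}

Now put
\[
p=1-le,\quad r=1+me,\quad H=l\alpha+m\beta,\quad J=\beta r+\alpha p,\quad G=\beta r-\alpha p .
\]
The formulae for $a''$ and $b''$ become
\begin{equation}\label{ab}
\alpha'=-rz-\alpha(\alpha-\beta),\qquad \beta'=-pz+\beta(\alpha-\beta),
\end{equation}
and so $z'=-Jz$. Differentiating the definition of $y$ gives $y'=-2\beta(y+lez)$, that is, $(z(1+e))'=-2\beta rz$. Therefore
\begin{equation}\label{eeq}
e'=(1+e)\alpha p-(1-e)\beta r=eJ-G .
\end{equation}
Equivalently,
\begin{equation}\label{peq}
p'+l(1+e)\alpha\,p=l(1-e)r\beta .
\end{equation}
By (\ref{ab}), $G'=(\alpha-\beta)J+He'$. Using (\ref{eeq}) and the identity $He=G+\alpha-\beta$, we obtain
\begin{equation}\label{Geq}
G'+(H-J)G=2(\alpha-\beta)J .
\end{equation}

Since $p(0)=0$, the functions $p$, $J$ and $G$ are bounded near $t=0$. Both (\ref{peq}) and (\ref{Geq}) thus have the form $w'+cw=j$, where $w$ is bounded near $0$ and $c=c_0/t+O(1)$ with $c_0>0$. The integrating factor tends to zero at $t=0$. Consequently, if $j$ has a strict sign on an interval $(0,t_1)$ with $t_1<T$, then $w$ has the same strict sign on $(0,t_1]$.

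Suppose that the proposition is false. As $\alpha\to+\infty$ when $t\to0$, we then have
\begin{equation}\label{contra}
l\alpha>m\beta\quad\text{on }(0,T).
\end{equation}
The function $b^2$ is analytic and not constant, so $\beta$ has a strict sign $s\in\{1,-1\}$ for small $t>0$. Since $(1-e)r>0$ at $t=0$, equation (\ref{peq}) shows that $p$ also has sign $s$ for small $t>0$. Let $(0,t_1)$ be the largest interval on which
\[
\alpha>0,\qquad s\beta>0,\qquad sp>0 .
\]
On this interval $m\beta<l\alpha\leq m\alpha$, so $\alpha-\beta>0$. By (\ref{eeq}), $e'=\alpha-\beta$ at any zero of $e$. As $e(0)>0$, it follows that $e>0$ on $(0,t_1)$. Hence $t_1<T$ by (\ref{ends}), and $r\geq1$ on $[0,t_1]$.

It follows that $sJ>0$ on $(0,t_1)$, and (\ref{Geq}) gives $sG(t_1)>0$. So $s\beta r>s\alpha p\geq0$ at $t_1$, and $s\beta(t_1)>0$. If $p(t_1)=0$, then (\ref{peq}) gives $sp'=(l-1)rs\beta>0$ at $t_1$. This is impossible, since $sp>0$ to the left of $t_1$. By the maximality of $t_1$, we must therefore have $\alpha(t_1)=0$. Now (\ref{contra}) gives $\beta(t_1)<0$, so $s=-1$ and $p(t_1)<0$.

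At any point of $(0,T)$ where $\alpha\leq0$ and $p\leq0$, we have $r>0$, and $\beta<0$ by (\ref{contra}). At such a point, (\ref{ab}) and (\ref{peq}) show that
\[
\alpha=0\ \Longrightarrow\ \alpha'=-rz<0,\qquad\quad p=0\ \Longrightarrow\ p'=(l-1)r\beta<0 .
\]
Thus $\alpha$ and $p$ are both negative just after $t_1$, and neither can return to zero on $(t_1,T)$. This contradicts $p(T)=1+l/m>0$.
\end{proof}

Next we compute $Q$ on invariant tensors. Let $\gamma=b^2g_{\Sp^m}$ and $v=a^lb^m$.

\begin{lemma}\label{cohom}
Suppose that $h=\big(\psi(t)\gamma+\varphi(t)\,dt^2\big)^\circ$ is smooth on $M$. Then
\[
Q(h)+N\|h\|^2=\mathrm{Vol}(\Sp^l)\,\mathrm{Vol}(\Sp^m)\int_0^TL(\psi,\varphi)\,v\,dt,
\]
where
\[
L(\psi,\varphi)=\frac{lm}{l+m}\big(\psi'+\alpha\varphi+\beta(\psi-\varphi)\big)^2-l\frac{a''}{a}\varphi^2-m\frac{b''}{b}(\psi-\varphi)^2-lm\,\alpha\beta\,\psi^2 .
\]
\end{lemma}

\begin{proof}
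Let $(Dh)_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$. Integrating by parts and commuting derivatives gives the standard identity
\[
\int_M\left(\tfrac12|Dh|^2+|\div h|^2\right)=\int_M\left(|\nabla h|^2+\lambda|h|^2-\langle\Riem(h),h\rangle\right).
\]
Hence, by (\ref{Qdef}),
\begin{equation}\label{weitz}
Q(h)+N\|h\|^2=\int_M\left(\tfrac12|Dh|^2-\frac{|\div h|^2}{l+m}+\lambda|h|^2-\langle\Riem(h),h\rangle\right).
\end{equation}
Let $h_t$, $h_a$ and $h_b$ be the eigenvalues of $h$ on $\partial_t$, $T\Sp^l$ and $T\Sp^m$. Then $h_t-h_a=\varphi$ and $h_b-h_a=\psi$. Put
\[
c_a=h_a'+\alpha(h_a-h_t),\qquad c_b=h_b'+\beta(h_b-h_t).
\]
Up to skew-symmetry, the only non-zero components of $Dh$ are $Dh(\partial_t,U,V)$. These equal $c_a\,g(U,V)$ on $T\Sp^l$ and $c_b\,g(U,V)$ on $T\Sp^m$. As $h$ is trace-free, $\div h=-(lc_a+mc_b)\,dt$. So the first two terms of (\ref{weitz}) add up to
\[
lc_a^2+mc_b^2-\frac{(lc_a+mc_b)^2}{l+m}=\frac{lm}{l+m}(c_b-c_a)^2,
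\]
which is the first term of $L$. In an orthonormal eigenbasis of $h$, the last two terms of (\ref{weitz}) add up to $\sum_{i<j}K_{ij}(h_i-h_j)^2$, where $K_{ij}$ are the sectional curvatures. The curvatures that contribute are $-a''/a$, $-b''/b$ and $-\alpha\beta$, and they give the remaining terms of $L$.
\end{proof}

The integrand $L$ does not involve $\varphi'$, which allows us to let $\varphi$ jump.

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $t_0$ be given by Proposition \ref{balance}. Put $k_1=-2-m/l$ and $k_2=-2-l/m$, and define
\begin{align*}
\psi&=\big(b/b(t_0)\big)^{k_1},& \varphi&=0&&\text{on }[0,t_0],\\
\psi&=\big(a/a(t_0)\big)^{k_2},& \varphi&=\psi&&\text{on }(t_0,T].
\end{align*}
On $(0,t_0)$ we have $\psi'=k_1\beta\psi$ and
\[
(\beta\psi^2v)'=\Big(\frac{b''}{b}+l\alpha\beta+(2k_1+m-1)\beta^2\Big)\psi^2v .
\]
Hence, on this interval,
\begin{align*}
Lv&=m\Big(\frac{l}{l+m}(k_1+1)^2+2k_1+m-1\Big)\beta^2\psi^2v-(m\beta\psi^2v)'\\
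&=\frac ml\big((l-1)(m-4)-4\big)\beta^2\psi^2v-(m\beta\psi^2v)' .
\end{align*}
In the same way, on $(t_0,T)$,
\[
Lv=\frac lm\big((m-1)(l-4)-4\big)\alpha^2\psi^2v-(l\alpha\psi^2v)' .
\]
On integration, the total derivatives contribute nothing at $0$ and $T$. At $t_0$ they contribute $(l\alpha-m\beta)v=0$. Since $2\leq l\leq m$ and $l+m\leq9$, we have $(l-1)(m-4)\leq4$ and $l\leq4$. So the first coefficient is non-positive and the second is negative. Also $\alpha\not\equiv0$ on $(t_0,T)$, because $a^2$ is analytic and not constant. Therefore
\[
\int_0^TL(\psi,\varphi)\,v\,dt<0 .
\]

The corresponding tensor $h$ equals $\psi\,(b^2g_{\Sp^m})^\circ$ on $\{t<t_0\}$ and $-\psi\,(a^2g_{\Sp^l})^\circ$ on $\{t>t_0\}$. It is thus smooth away from $\{t=t_0\}$, including at the two singular orbits. The function $\psi$ is Lipschitz and $\varphi$ is bounded. So we can smooth both inside a fixed small interval around $t_0$, with $\psi$ converging in $H^1$ and $\varphi$ converging in $L^2$. The integral of $Lv$ converges under this approximation. By Lemma \ref{cohom}, we obtain a smooth trace-free tensor $h$ with $Q(h)+N\|h\|^2<0$. Lemma \ref{test}(3) then gives $\kappa(g)<0$.
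\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inhomogeneous B\"ohm metrics on $\Sp^{l+1}\times\Sp^m$ are warped products with non-constant warping function and $N\leq9$, so Theorem \ref{thmD} applies to them. Those on $\Sp^{l+m+1}$ are covered by Theorem \ref{thmE}. A negative mode implies (\ref{BHcrit}) when $N\leq9$. This settles the B\"ohm metrics and, by Theorem \ref{thmD}, all warped products with $N\leq9$ and $f$ not constant. If $f$ is constant, then $\mu=\lambda f^2$ and Theorem \ref{thmA} gives $\kappa(g)\leq0$, which implies (\ref{BHcrit}) when $N\leq8$.
\end{proof}

\end{document}
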